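\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\def\phi{\varphi}
\def\fm{{\mathfrak m}}
\def\fp{{\mathfrak p}}
\def\fP{{\mathfrak P}}
\def\hht{{\rm ht}\,}
\def\pp{{\mathbb P}}
\def\bt{{\mathbf t}}
\def\cR{{\mathcal R}}
\def\cF{{\mathcal F}}
\def\cJ{{\mathcal J}}
\def\cO{{\mathcal O}}

\begin{document}

\begin{center}
{\Large\sc Linearly presented perfect ideals\\[3pt]
of chaos invariant $1$: a short proof}
\footnotetext{AMS Mathematics Subject Classification.
Primary 13A30; Secondary 13B22, 13H10, 14E05.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Doria, Ramos and Simis, extending work of Lan, described the blowup algebras
of a linearly presented codimension $2$ perfect ideal $I\subset k[x,y,z]$ of
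chaos invariant $1$: the special fiber is a scroll, and the Rees algebra is
Cohen--Macaulay, normal and of fiber type. We give a short proof of their
whole theorem, over any field. A dimension count shows that
$I=F(y,z)^a+G(y,z)^b$, and the Rees algebra is then read off from that of the
complete intersection $(F,G)$. Normality comes from the two projections of the
graph of a birational map.
\end{abstract}

\section*{Introduction}

Let $R=k[x,y,z]$ and let $I\subset R$ be an ideal of codimension $2$ generated
by the maximal minors of an $n\times(n-1)$ matrix $\phi$ of linear forms, with
$I_1(\phi)=(x,y,z)$. When $I$ is generically a complete intersection, its Rees
algebra is described by a theorem of Morey and Ulrich \cite{MU}. To go beyond
this case, Doria, Ramos and Simis \cite{DRS} introduced the {\em chaos
invariant} $u(\phi)$, the largest $t$ for which the ideal $I_t(\phi)$ of
$t$-minors has codimension $3$. Their central result \cite[Theorem 3.6]{DRS}
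settles the case $u(\phi)=1$. It contains the theorem of Lan \cite{Lan} on the
equations of the Rees algebra, and it also asserts normality.

The proof in \cite{DRS} starts from a candidate for the presentation ideal,
namely the ideal of a scroll plus one equation, and shows that the candidate
is prime by showing that it defines a normal ring. This takes the
$1$-genericity of a block of the Jacobian dual matrix, the classification of
$1$-generic matrices with two rows, an inductive codimension estimate, and the
Jacobian criterion. Costantini, Price and Weaver \cite{CPW}, building on Lan's
technique, obtain the equations and the Cohen--Macaulay property in any number
of variables through residual intersections. Fiel, Ramos and Simis \cite{FRS}
obtain the fiber type property for larger chaos invariants by specializing to
\cite{MU}. Normality is not part of these two later theorems.

Here we begin with the generators of $I$. They turn out to be the monomial
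multiples of two forms $F,G$, which makes the Rees algebra of $I$ a subring of
the hypersurface ring $R[U,V]/(GU-FV)$. Thus no ideal of minors has to be
proved prime or normal, other than that of a monomial scroll. The results
quoted are all textbook ones: the Hilbert--Burch and Hilbert syzygy theorems,
the Eagon--Northcott theorem, and Serre's normality criterion.

Several ingredients have precedents. The closest is the work of Kustin, Polini
and Ulrich on almost linearly presented ideals in two variables
\cite[Sections 1 and 2]{KPU}, where the linear columns are split into two
blocks and the Rees algebra is treated as a divisor on a scroll.
Lemma~\ref{shape} is a version of that splitting, which goes back to Kronecker.
The two syzygies in the proof of Theorem~\ref{birational} are the ones chosen
in \cite[Theorem 2.4]{DRS}; we only replace the appeal to the criterion of
\cite{DHS} by an identity. Proposition~\ref{R1} combines the view of a Rees
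algebra from both sides of a birational map (see
\cite[Proposition 2.1]{Sim}) with the classical fact that a rational map from
a normal variety to projective space is defined in codimension one.

Section 1 fixes terminology and recalls scrolls. Section 2 contains the steps
that hold for every chaos invariant. Section 3 treats chaos invariant $1$. The
principal statements are these:
\begin{itemize}
\item Theorem~\ref{birational} is the birationality theorem
\cite[Theorem 2.4]{DRS}.
\item Proposition~\ref{R1} passes regularity in codimension one from the
special fiber to the Rees algebra.
\item Proposition~\ref{section} computes the Rees algebra when $u(\phi)=1$.
\item Theorem~\ref{main} is the main theorem \cite[Theorem 3.6]{DRS}, with all
five of its items.
\end{itemize}
The scroll theorem \cite[Theorem 3.2]{DRS} is recovered at the end as a
by-product. The reduction number criterion \cite[Theorem 2.10]{DRS} and the
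special classes of \cite[Section 4]{DRS} are neither used nor reproved.

\section{Ideal theoretic preliminaries}

Set $R=k[x,y,z]$, $\fm=(x,y,z)$ and $S=k[y,z]$, and let $S_a$ be the space of
binary forms of degree $a$. The field $k$ is algebraically closed until
Subsection~\ref{complements}, where this assumption is removed.

Throughout, $\phi$ is an $n\times(n-1)$ matrix of linear forms in $R$ with
$\hht I_1(\phi)=3$, such that $I:=I_{n-1}(\phi)$ has codimension $2$. Let
$f=(f_1,\ldots,f_n)$ be the row of signed maximal minors, so that $f\phi=0$.
By the Hilbert--Burch theorem \cite[Theorem 20.15]{Eis}, $I$ is perfect and
$\phi$ presents it. In particular the $k$-span $W$ of the $f_i$ has dimension
$n$.

The Rees algebra $\cR=R[IT]\subset R[T]$ is a domain of dimension $4$. We
identify the special fiber $\cF=\cR/\fm\cR$ with the subalgebra $k[WT]$. A
basis of $W$ gives a presentation $\cR=R[\bt]/\cJ$ in $n$ variables $\bt$. One
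says that $I$ is of {\em fiber type} if $\cJ$ is generated by forms linear in
$\bt$ together with forms in $k[\bt]$. The reduction number $r(I)$ is the
least $j$ such that $I^{j+1}=JI^j$ for some minimal reduction $J$. Thus
$r(I)\leq1$ if some linear system of parameters of $\cF$ generates an ideal
containing $\cF_2$.

For integers $a_1,\ldots,a_m\geq0$ with sum $e\geq1$, the ring
$$A(a_1,\ldots,a_m):=k[S_{a_1}U_1,\ldots,S_{a_m}U_m]\subset S[U_1,\ldots,U_m]$$
is the homogeneous coordinate ring of a rational normal scroll (a cone if some
$a_i$ is zero). It has dimension $m+1$. The following facts are classical
\cite{EH}; we recall the argument.

\begin{Lemma}\label{scroll}
The ring $A=A(a_1,\ldots,a_m)$ is normal and Cohen--Macaulay. Under
$t_{ij}\mapsto y^{a_i-j}z^jU_i$, it is defined by the $2$-minors of the
$2\times e$ matrix with columns $(t_{ij},t_{i,j+1})$, $0\leq j<a_i$. It has
minimal degree, and any linear system of parameters generates an ideal
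containing $A_2$.
\end{Lemma}

\begin{proof}
The ring $A$ is the degree zero part of $S[U_1,\ldots,U_m]$ for
$\deg y=\deg z=1$, $\deg U_i=-a_i$, so it is normal. Two monomials in the
$t_{ij}$ have the same image exactly when they have equally many factors for
each $i$ and the same sum of indices $j$. One then passes from one to the other
by repeatedly lowering $j$ in one factor and raising it in another. Hence the
minors define $A$.

Their codimension is $(e+m)-(m+1)=e-1$, the largest possible. By the
Eagon--Northcott theorem \cite[Section A2.6]{Eis}, $A$ is therefore
Cohen--Macaulay and the $\binom e2$ minors are minimal generators. Modulo a
linear system of parameters they remain independent, so they span all quadrics
in the remaining $e-1$ variables. In particular $A$ has degree $e$.
\end{proof}

\section{Arbitrary chaos invariant}

\subsection{The shape of the generators}

Let $u=u(\phi)$, so that $1\leq u\leq n-2$, and let $q$ be a minimal prime of
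$I_{u+1}(\phi)$. Choose coordinates with $q=(y,z)$. The matrix of coefficients
of $x$ in $\phi$ then has rank $u$. After column operations, $x$ occurs in each
of the first $u$ columns, while the other $n-1-u\geq1$ columns form a matrix
$H$ over $S$. Laplace expansion gives $I\subset I_{n-1-u}(H)R$, whence
\begin{equation}\label{primary}
I_{n-1-u}(H)\subset S\ \text{ is $(y,z)$-primary}.
\end{equation}
The first and last columns of $\phi$ give relations
\begin{equation}\label{two}
x\gamma+y\delta+z\epsilon=0,\qquad y\alpha+z\beta=0,
\qquad \alpha,\beta,\gamma,\delta,\epsilon\in W.
\end{equation}
Since the $f_i$ are linearly independent, $\gamma\neq0$ and
$(\alpha,\beta)\neq(0,0)$.

\begin{Lemma}\label{shape}
There are integers $a_0,\ldots,a_u\geq0$ with sum $n-1-u$ and nonzero forms
$F_0,\ldots,F_u\in R$ such that $W=F_0S_{a_0}\oplus\cdots\oplus F_uS_{a_u}$.
\end{Lemma}

\begin{proof}
By (\ref{primary}), the map $S^n\to S(1)^{n-1-u}$, $v\mapsto vH$, is onto in
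large degrees. By the Hilbert syzygy theorem its kernel is free. Take a
homogeneous basis $v_0,\ldots,v_u$, of degrees $a_0,\ldots,a_u$. In degree
$j\gg0$ we get
$$\textstyle\sum_i(j+1-a_i)=n(j+1)-(n-1-u)(j+2),$$
that is, $\sum a_i=n-1-u$. Reading $fH=0$ one power of $x$ at a time gives
$f=\sum F_iv_i$ for some forms $F_i\in R$. Hence $W\subset\sum F_iS_{a_i}$. The
left side has dimension $n$ and the right side has dimension at most
$\sum(a_i+1)=n$, which proves the lemma.
\end{proof}

\subsection{The rational map and its graph}

\begin{Theorem}\label{birational}
The map $\pp^2\dashrightarrow\pp^{n-1}$ given by $f$ is birational onto its
image, and its inverse is given by quadrics. Moreover, $\dim\cF=3$ and
${\rm depth}\,R/I^2=0$.
\end{Theorem}

\begin{proof}
By the second relation in (\ref{two}), $\alpha=z\eta$ and $\beta=-y\eta$ for a
nonzero form $\eta$ of degree $n-2$. Set $D=\gamma\eta\neq0$. The first
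relation gives
\begin{equation}\label{inverse}
(\beta\delta-\alpha\epsilon,\ -\beta\gamma,\ \alpha\gamma)=D\cdot(x,y,z).
\end{equation}
The left side consists of quadrics in $f$, and these invert the map. So the
image is a surface and $\dim\cF=3$. Also $\fm D\subset I^2$, while
$D\notin I^2$ because $\deg D=2n-3$.
\end{proof}

Recall that a ring satisfies $(R_1)$ if it is regular at all primes of height
at most one.

\begin{Proposition}\label{R1}
If $\cF$ satisfies $(R_1)$, then so does $\cR$.
\end{Proposition}

\begin{proof}
Let $\fP\subset\cR$ be a prime of height one. If $I\not\subset\fP$, then
$\cR_\fP$ is a localization of $R[T]$, hence regular.

Suppose $I\subset\fP$ and set $\fp=\fP\cap\cF$. The three-dimensional ring
$\cR/\fP$ is a quotient of $R/I\otimes_k\cF/\fp$, and $\dim R/I=1$. So
$\dim\cF/\fp\geq2$, and $\cO:=\cF_\fp$ is a field or a discrete valuation ring.
By (\ref{inverse}), the ratios of $x,y,z$ lie in its fraction field. Hence
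$x/w,y/w,z/w\in\cO$ for some $w\in\{x,y,z\}$. Therefore $\cR_\fP$ is a
localization of $\cO[x,y,z]=\cO[w]$. As $\dim\cR>\dim\cF$, this is a polynomial
ring over $\cO$, so it is regular.
\end{proof}

\section{Chaos invariant $1$}

\subsection{The role of a complete intersection}

Assume that $u=1$. Lemma~\ref{shape} becomes
\begin{equation}\label{FG}
W=FS_a\oplus GS_b,\qquad I=Fq^a+Gq^b,\qquad a+b=n-2,
\end{equation}
where $0\leq a\leq b$, $\deg F=b+1$ and $\deg G=a+1$. The forms $F,G$ are
coprime because $\hht I=2$. Since $x$ occurs in only one column of $\phi$,
every form in $W$ has degree at most $1$ in $x$. The relation
$x\gamma=-y\delta-z\epsilon$ then shows that
\begin{equation}\label{order}
0\neq\gamma\in W\cap S\qquad\text{and}\qquad W\not\subset S.
\end{equation}

\begin{Proposition}\label{section}
Let $C=R[S_aU,S_bV]\subset R[U,V]$ and $\theta=GU-FV$. Then $G\in q^a$ and
$F\in q^b$, so that $\theta\in C$, and one has $\cR\simeq C/\theta C$.
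\end{Proposition}

\begin{proof}
Give $x,y,z,U,V$ the weights $0,1,1,-a,-b$. For $g\in R[U,V]$, let $\nu(g)$ be
the least weight of a monomial of $g$, with $\nu(0)=\infty$. Then
$$\nu(gg')=\nu(g)+\nu(g')\qquad\text{and}\qquad C=\{g\mid\nu(g)\geq0\}.$$
On $R$, the function $\nu$ is the $q$-adic order. By (\ref{order}), its minimum
on $W$ is $n-2$. By (\ref{FG}), this says that
$\min\{\nu(F)+a,\nu(G)+b\}=a+b$. Hence $F\in q^b$, $G\in q^a$ and
$\nu(\theta)=0$.

The $R$-algebra map $R[U,V]\to R[T]$ with $U\mapsto FT$, $V\mapsto GT$ takes
$C$ onto $\cR$. Its kernel is a prime of height one containing $\theta$, and
$\theta$ is irreducible because $F,G$ are coprime. So the kernel is
$\theta R[U,V]$. Finally, $\nu(\theta g)=\nu(g)$ for all $g$, whence
$\theta R[U,V]\cap C=\theta C$.
\end{proof}

\subsection{The main theorem}

\begin{Theorem}\label{main}
Let $\phi$ be an $n\times(n-1)$ matrix of linear forms in $R=k[x,y,z]$ and let
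$I=I_{n-1}(\phi)$. Suppose that $\hht I_1(\phi)=3$, $\hht I=2$ and
$u(\phi)=1$. Let $q$ be a minimal prime of $I_2(\phi)$. Then:
\begin{enumerate}
\item[{\rm(a)}] For $2\leq t\leq n-2$, the only minimal prime of $I_t(\phi)$
is $q$. At each associated prime $p\neq q$ of $R/I$, the ideal $I_p$ is a
complete intersection.
\item[{\rm(b)}] For some $1\leq r\leq n-1$, the ideal $I_q$ is generated by
elements
$$g_1,\ldots,g_r\in q_q^{n-2}\setminus q_q^{n-1},\qquad
h_{r+1},\ldots,h_{n-1}\in q_q^{n-1}\setminus q_q^{n},$$
and $r=n-1$ exactly when $I_q=q_q^{n-2}$.
\item[{\rm(c)}] $\cF$ is the homogeneous coordinate ring of a rational normal
surface scroll or of a cone over a rational normal curve. It is
Cohen--Macaulay of minimal degree, and $r(I)\leq1$.
\item[{\rm(d)}] $\cR$ is Cohen--Macaulay.
\item[{\rm(e)}] $I$ is of fiber type and $\cR$ is normal.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) In the stated range, $I_{n-2}(H)R\subset I_t(\phi)\subset q$, and the first
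ideal has radical $q$ by (\ref{primary}). An associated prime $p\neq q$ has
height $2$, so it does not contain $q$. Then (\ref{FG}) gives $I_p=(F,G)_p$.

(b) By (\ref{order}), $W$ has a basis
$g_1,\ldots,g_r,h_{r+1},\ldots,h_{n-1},\gamma$, with $1\leq r\leq n-1$, whose
last $n-r$ elements are a basis of $W\cap S$. Since $x\gamma\in qI$, Nakayama's
lemma shows that the $g_i$ and $h_j$ generate $I_q$. The $h_j$ are nonzero
binary forms of degree $n-1$, so they have order $n-1$. The coefficients of $x$
in the $g_i$ are linearly independent elements of $S_{n-2}$. So the $g_i$ have
order $n-2$, and the image of $I_q$ in
$q_q^{n-2}/q_q^{n-1}=k(x)\otimes_kS_{n-2}$ has dimension $r$ over $k(x)$. The
whole space has dimension $n-1$, and Nakayama's lemma gives the last assertion.

(c) The ring $C$ is a polynomial ring in $x$ over $k[y,z,S_aU,S_bV]$. The
latter is isomorphic to $A(1,a,b)$, since setting $U_1=1$ gives a surjection
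between domains of dimension $4$. By Proposition~\ref{section} we may write
$G=\sum\lambda_iy^{a-i}z^i$ and $F=\sum\mu_jy^{b-j}z^j$ with linear forms
$\lambda_i,\mu_j\in R$. Present $\cR$ by $s_i\mapsto y^{a-i}z^iFT$ and
$t_j\mapsto y^{b-j}z^jGT$. Lemma~\ref{scroll} and Proposition~\ref{section}
give
\begin{equation}\label{equations}
\cJ=I_2\left(\begin{array}{c|ccc|ccc}
y&s_0&\cdots&s_{a-1}&t_0&\cdots&t_{b-1}\\
z&s_1&\cdots&s_a&t_1&\cdots&t_b
\end{array}\right)
+\Big(\sum\lambda_is_i-\sum\mu_jt_j\Big).
\end{equation}
Setting $x=y=z=0$ yields $\cF\simeq A(a,b)$; the cone is the case $a=0$. The
remaining assertions follow from Lemma~\ref{scroll}.

(d) $\cR$ is the quotient of the Cohen--Macaulay domain $C\simeq A(1,a,b)[x]$
by the nonzero element $\theta$.

(e) Each generator in (\ref{equations}) is either linear in the $s_i,t_j$ or
free of $x,y,z$, so $I$ is of fiber type. Since $\cF\simeq A(a,b)$ is normal,
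$\cR$ satisfies $(R_1)$ by Proposition~\ref{R1}. A Cohen--Macaulay ring
satisfying $(R_1)$ is normal, by Serre's criterion \cite[Theorem 11.5]{Eis}.
\end{proof}

\subsection{Two complements}\label{complements}

\subsubsection{Arbitrary ground field}

Theorems~\ref{birational} and~\ref{main} hold over any field $k$. Their
hypotheses persist over the algebraic closure $\bar k$. The first theorem needs
only a nonzero form $D$ of degree $2n-3$ with $\fm D\subset I^2$. This is a
linear condition on $D$, so a solution over $\bar k$ gives one over $k$.

The proof of the second theorem used the field in two places. One was the
existence of a linear system of parameters of $A(a,b)$, and
$s_0,\,s_a-t_0,\,t_b$ always is one. Indeed, on the scroll, $s_0=t_b=0$ forces
$s_i=0$ for $i<a$, $t_j=0$ for $j>0$, and $s_at_0=0$. The other was that $q$
defines a $k$-rational point.

For $n\geq4$ this rationality is automatic. Work over $\bar k$, and use row
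operations to confine $x$ to the upper left entry of $\phi$. The entries of $H$
below its first row span $S_1$: otherwise, as $n-2\geq2$, one linear form would
divide all maximal minors of $H$, against (\ref{primary}). The $2$-minors
through the upper left entry therefore generate $q_q$, by Nakayama's lemma. In
view of (a), the scheme ${\rm Proj}\,R/I_2(\phi)$ has degree one, so it is a
$k$-rational point.

It remains to consider $n=3$ with $q$ not rational. Here (a) holds because
$I_1(\phi)=\fm$. Since $R/I$ has multiplicity $3$ and $R/q$ has multiplicity at
least $2$, we have $I_q=q_q$, which is (b). By Theorem~\ref{birational}, $\cF$
is a polynomial ring, which gives (c). Items (d) and (e) descend from $\bar k$
by faithful flatness.

\subsubsection{The Jacobian dual submatrix}

For arbitrary $u$, in the setting of Section 2, define the matrix $B'$ over
$k[\bt]$ by $\bt H=(y\ z)B'$. We check that
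$k[\bt]/I_2(B')\simeq A(a_0,\ldots,a_u)$, which is
\cite[Theorem 3.2]{DRS}.

In the proof of Lemma~\ref{shape}, the map $k^n\to\bigoplus S_{a_i}$,
$c\mapsto(v_ic)_i$, is injective because $fc=\sum F_i\,v_ic$. So it is
bijective, and after row operations on $\phi$ it sends the standard basis to
the monomial basis. As $v_iH=0$, the columns of $H$ are then $\sum a_i$
independent linear syzygies of $\bigoplus(y,z)^{a_i}$. The space of all such
syzygies has dimension $\sum a_i$. After column operations the entries of
$\bt H$ are therefore $zt_{ij}-yt_{i,j+1}$, $0\leq j<a_i$, and
Lemma~\ref{scroll} applies.

\end{document}
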